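\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\emax}{\varepsilon_{\max}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CI}{\widehat{\mathrm{CI}}}
\newcommand{\rk}{r_n^{\mathrm{kn}}}
\newcommand{\ru}{r_n^{\mathrm{un}}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\begin{document}
\title{Adaptive Confidence Intervals in Efron's Two-Groups Model:\\ General Noise and the Role of Self-Decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Efron's two-groups model, an unknown fraction $\eps$ of the signals is shifted arbitrarily before measurement noise is added. For Gaussian noise, Wang, Chai and Gao showed that confidence intervals for the null location can adapt to $\eps$ and shrink polynomially in the sample size $n$, even if the noise scale is unknown. We determine how much of this survives for general smooth symmetric noise.

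When the scale is known, the exponents are universal. The optimal length is $n^{-1/4}+\eps^{1/2}n^{-o(1)}$ for every such noise law, and it is of exact order
\[
n^{-1/4}+\frac{\eps^{1/2}}{\log^{1/\alpha}(e+n\eps^2)}
\]
for supersmooth noise of order $\alpha\ge1$. When the scale is unknown, there is an exact criterion: the rate $n^{-1/4}$ on clean data persists if and only if the noise is \emph{not self-decomposable}. For every self-decomposable law the length is at least of order $n^{-1/8}$. Under a mild regularity condition on the L\'evy density, the Gaussian is the only self-decomposable law with any polynomial rate. For Student, logistic and Cauchy noise the optimal length is of order $1/\log n$ at every contamination level, including $\eps=0$, so no adaptation is possible.

One tuning-free procedure with finite-sample coverage attains all of our upper bounds. The lower bounds hide contamination inside the noise, using Christoffel functions and the L\'evy process that drives the noise law.
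\end{abstract}

\tableofcontents

\section{Introduction}
Classical inference for a location parameter is insensitive to the law of the noise. The errors may be Gaussian, logistic or Student, and their scale $\sigma$ may be known or not. In each case two central order statistics give a confidence interval of length of order $\sigma/\sqrt n$.

In large-scale inference, only a majority of the observations share the null location. Efron's two-groups model \cite{Efr04,Efr08}, in its mean-shift form, describes such data by
\begin{equation}\label{eq:model}
X_1,\dots,X_n\overset{\text{iid}}{\sim}\nu*F_\sigma,\qquad
\nu\in\cM(\theta,\eps):=\big\{(1-\eps)\delta_\theta+\eps Q:\ Q\text{ a probability measure}\big\}.
\end{equation}
Here $F$ is a given noise law and $F_\sigma$ is its dilation by $\sigma$. The null location $\theta$ is the target. The proportion $\eps$ and the law $Q$ of the nonnull signals are unknown.

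Fix $\emax\in(0,1/2)$, $\delta\in(0,1/4)$ and a set $\cS$ of admissible scales. We ask an interval $\CI$ for two guarantees.
\begin{itemize}
\item \textbf{Coverage:} $(\nu*F_\sigma)^n(\theta\in\CI)\ge1-\delta$ for all $\theta$, all $\sigma\in\cS$ and all $\nu\in\cM(\theta,\emax)$.
\item \textbf{Length $r$ at level $\eps$:} $(\nu*F_\sigma)^n(|\CI|\le\sigma r)\ge1-\delta$ for all $\theta$, all $\sigma\in\cS$ and all $\nu\in\cM(\theta,\eps)$.
\end{itemize}
Write $\rk(\eps)$ for the infimum of the attainable $r$ when the scale is known, $\cS=\{1\}$. Write $\ru(\eps)$ for the infimum when it is unknown, $\cS=(0,\infty)$. Both are nondecreasing in $\eps$, and $\rk\le\ru$. Adaptation means that the length for small $\eps$ is much shorter than the length for $\eps=\emax$.

For Gaussian $F$, Wang, Chai and Gao \cite{WCG26} proved that
\begin{equation}\label{eq:wcg}
\rk(\eps)\asymp n^{-1/4}+\frac{\eps^{1/2}}{\sqrt{\log(e+n\eps^2)}},
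\qquad\text{and}\qquad
\ru(0)\asymp n^{-1/8}\ \text{ if }\emax\le1/3 .
\end{equation}
The goal of this paper is to find the corresponding answer for general noise.

\subsection{Two Key Motivations}
\subsubsection{Which Part of the Gain Comes from Gaussianity?}
In Huber's model, outliers need not pass through the noise. Adaptive intervals for a Gaussian mean then shrink only logarithmically, and they do not shrink at all if the variance is unknown \cite{LG26}. The polynomial rates \eqref{eq:wcg} are thus a strong reason to model contamination as occurring before measurement. That modeling choice concerns the order of two operations and says nothing about the shape of the noise. One would like to know whether the gain comes from the order alone.

\subsubsection{The Scale of the Null Is Rarely Known}
The purpose of Efron's empirical null is to learn both the location and the scale of the null from the data. An unknown scale is normally a harmless nuisance parameter, yet it changes the exponent in \eqref{eq:wcg}. We show that it can cost nothing, or it can remove all adaptation. The outcome is decided by whether the noise can be written as a shrunken copy of itself plus something independent.

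\subsection{Main Contributions}
A law $F$ is \emph{self-decomposable} if for each $s>0$ there is a probability measure $\rho_s$ with
\begin{equation}\label{eq:sd}
F=\rho_s*F_{e^{-s}} .
\end{equation}
These laws form L\'evy's class $L$, the limits of normalized sums of independent, uniformly negligible errors \cite[Section 15]{Sat99}. Each has a \emph{driving L\'evy measure} $\Lambda$, which is zero only in the Gaussian case. Section~\ref{sec:prelim} defines $\Lambda$ and the other terms used below. \emph{Regular} essentially means smooth and symmetric, and no moment condition is imposed.

\begin{Theorem}\label{thm:main}
Let $F$ be regular and fix $\eta>0$. The following hold for large $n$, uniformly in $\eps\in[0,\emax]$.
\begin{enumerate}
\item \textbf{Known scale.} We have
$n^{-1/4}+n^{-\eta}\eps^{1/2}\lesssim\rk(\eps)\lesssim n^{-1/4}+\eps^{1/2}$.
If $F$ is supersmooth of order $\alpha\ge1$, then
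\[
\rk(\eps)\asymp n^{-1/4}+\frac{\eps^{1/2}}{\log^{1/\alpha}(e+n\eps^2)} .
\]
\item \textbf{Unknown scale, $F$ not self-decomposable.} We have
$n^{-1/4}+n^{-\eta}\eps^{1/2}\lesssim\ru(\eps)\lesssim n^{-1/4}+\eps^{1/2}$.
\item \textbf{Unknown scale, $F$ self-decomposable.} We have $\ru(0)\gtrsim n^{-1/8}$. If $\Lambda$ has a nonzero absolutely continuous part, then no polynomial rate holds: $\limsup_n n^\eta\ru(0)=\infty$.
\item \textbf{Unknown scale, $F$ stable-like of index $\alpha\in(0,2)$.} We have $\ru(\eps)\asymp(\log n)^{-1/\alpha}$.
\end{enumerate}
\end{Theorem}

The theorem combines Theorems~\ref{thm:ubk}--\ref{thm:lbu}. We highlight three consequences.
\begin{itemize}
\item \textbf{An exact criterion.} For regular noise, $\ru(0)\asymp\rk(0)$ if and only if $F$ is not self-decomposable. No regular law has a rate strictly between $n^{-1/4}$ and $n^{-1/8}$.
\item \textbf{The Gaussian is exceptional.} Consider regular self-decomposable laws whose L\'evy density is locally absolutely continuous away from the origin. Among them, only the Gaussian can have a polynomial rate with unknown scale. For Student noise with any known number of degrees of freedom, a clean sample gives no shorter an interval, up to constants, than a maximally contaminated one. The median of that clean sample has error of order $n^{-1/2}$.
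\item \textbf{One procedure.} All our upper bounds are attained by the interval of Section~\ref{sec:known}. It has no tuning constants and does not use $\eps$.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
\textbf{Noise} & \textbf{Known scale} & \textbf{Unknown scale}\\
\midrule
not self-decomposable, e.g.\ density $\propto e^{-x^4}$ & $n^{-1/4}$ & $n^{-1/4}$\\
Gaussian \cite{WCG26} & $n^{-1/4}$ & $n^{-1/8}$ (if $\emax\le1/3$)\\
Gaussian plus independent Laplace & $n^{-1/4}$ & at least $n^{-C/\log\log n}$\\
Student, logistic, Cauchy & $n^{-1/4}$ & $1/\log n$\\
symmetric $\alpha$-stable, $\alpha<2$ & $n^{-1/4}$ & $(\log n)^{-1/\alpha}$\\
\bottomrule
\end{tabular}
\caption{Order of the optimal adaptive length on clean data ($\eps=0$) for regular noise.}
\end{table}

\paragraph{Notation.} The constants $c,C>0$, and those in $\lesssim$ and $\asymp$, may depend on $F$, $\emax$, $\delta$ and $\eta$. They never depend on $n$ or $\eps$. We write $\wh\nu(t)=\int e^{itx}\nu(dx)$ and $\phi=\wh F$. The squared Hellinger distance is $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. The set $\mathcal P_m$ consists of the real polynomials of degree at most $m$, and $\|p\|_h=\sup_{[-h,h]}|p|$.

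\subsection{Related Literature}
\paragraph{Efron's model and mean-shift contamination.} Optimal estimation of a Gaussian null is studied in \cite{CJ10,KG25}. Point estimation under general, fully known noise is studied in \cite{DIKL26,KKLZ26}. Those two papers do not address adaptive intervals or an unknown scale. The closest work is \cite{WCG26}. We take from it the formulation, the idea of accepting a candidate when the rest of the data can be explained as contamination, and the use of moment matching. Our first statement contains its known-variance rate as the case $\alpha=2$. The comparison of characteristic functions in Section~\ref{sec:known} follows \cite{KG25,WCG26}. Lower bounds from perturbations that vanish at low frequencies appear in \cite{CJ10,KG25,DIKL26}.

\paragraph{Adaptive robust confidence sets.} Luo and Gao \cite{LG26} introduced the testing reduction that we use. They found that in Huber's model the optimal length depends on the tails of the noise even at known scale, in contrast with Theorem~\ref{thm:main}. Their program has been extended to high dimensions \cite{DGKL26} and to missing data \cite{MVGS26}. Inverting a goodness-of-fit neighborhood is a classical way to obtain coverage \cite{Don88}, and it is applied to the empirical null in \cite{RV22}. Our distance is a maximum mean discrepancy \cite{GBRSS12}.

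\paragraph{Unknown noise levels.} Deconvolution with stable noise of unknown scale is studied in \cite{BM05}. The fact that symmetric noise with a positive characteristic function preserves the phase is used in \cite{DH16}. Gauss quadrature gives lower bounds for Gaussian mixtures with unknown variance in \cite{WY20}. The description of the largest possible atom by the Christoffel function is classical \cite{Akh65}. We are not aware of earlier work linking self-decomposability to adaptive inference.

\subsection{Paper Organization}
Section~\ref{sec:prelim} introduces the noise classes and the main idea. Sections~\ref{sec:known} and~\ref{sec:unknown} give the upper bounds for known and unknown scale. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:disc} discusses consequences and limitations. The remaining proofs are in Appendices~\ref{app:ub}--\ref{app:ex}.

\section{Preliminaries and Overview of Techniques}\label{sec:prelim}
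\subsection{Regular Noise}
For a smooth density $f$, let $I_k=\int_{\{f>0\}}(f^{(k)})^2/f$ be its Fisher information of order $k$; see \cite{Bob24}.

\begin{Definition}
$F$ is \emph{regular} if it has an even $C^\infty$ density $f$ with $\int|xf'(x)|\,dx<\infty$ and $I_k<\infty$ for all $k\ge1$. A regular law is \emph{supersmooth of order $\alpha$} if there are constants $A$ and $(A_l)_{l>0}$ with
\[
\sqrt{I_k}\le(Ak^{1/\alpha})^k\quad(k\ge1),\qquad
\int_T^{T+l}\phi^2\ge e^{-A_l(1+T^\alpha)}\quad(T\ge0,\ l>0).
\]
\end{Definition}
The Gaussian is supersmooth of order $2$, since $I_k=k!$. For regular $F$, each $f^{(k)}$ vanishes almost everywhere on $\{f=0\}$, so $\|f^{(k)}\|_1\le\sqrt{I_k}$. Hence $\phi$ is real, even, and decays faster than any power. Also $D(t):=t\phi'(t)$ is the Fourier transform of the integrable function $-(xf)'$. Thus $D$ is bounded and continuous, with $D(0)=0$.

\subsection{Self-Decomposable Noise}
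A \emph{L\'evy exponent} is a continuous function $\psi$ with $\psi(0)=0$ such that $e^{-\psi}$ is an infinitely divisible characteristic function. We use the following classical representation.

\begin{Lemma}[\cite{Wol82,JV83}; {\cite[Theorem 17.5]{Sat99}}]\label{lem:bdlp}
A symmetric law is self-decomposable if and only if
\[
\phi(t)=\exp\Big(-\int_0^{|t|}\psi(u)\frac{du}{u}\Big),\qquad
\psi(t)=\frac{at^2}{2}+\int(1-\cos ty)\,\Lambda(dy),
\]
for some $a\ge0$ and some symmetric L\'evy measure $\Lambda$ with $\int_{|y|>1}\log|y|\,\Lambda(dy)<\infty$.
\end{Lemma}
In that case $\psi=-D/\phi$, and the factor in \eqref{eq:sd} satisfies
\begin{equation}\label{eq:rho}
\wh\rho_s(t)=\exp\Big(-\int_0^s\psi(e^{-v}t)\,dv\Big).
\end{equation}
The L\'evy density of $F$ itself is $\Lambda((|y|,\infty))/|y|$. If this density is locally absolutely continuous away from zero, then $\Lambda$ is absolutely continuous.

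\begin{Definition}
A symmetric self-decomposable law is \emph{stable-like of index $\alpha\in(0,2)$} if $a=0$ and $\Lambda$ has a density $\ell$ with
\[
\ell(y)\ge c|y|^{-1-\alpha}e^{-C|y|}\quad(y\ne0),\qquad
\ell(y)\le C|y|^{-1-\alpha}\quad(0<|y|\le1).
\]
\end{Definition}

\begin{Lemma}\label{lem:ex}
\begin{enumerate}
\item Let $F$ be symmetric and self-decomposable, with $-\log\phi(t)\gtrsim t^\alpha$ for large $t$ and some $\alpha>0$. Then $F$ is regular and $\sqrt{I_k}\le(Ak^{1/\alpha})^k$ for some $A$.
\item A stable-like law of index $\alpha$ satisfies $-\log\phi(t)\asymp t^\alpha$ for $t\ge1$. It is therefore regular and supersmooth of order $\alpha$.
\item Symmetric $\alpha$-stable laws with $\alpha<2$ are stable-like of index $\alpha$. The logistic law and all Student laws are stable-like of index $1$.
\item A non-Gaussian law with a density and sub-Gaussian tails is not self-decomposable.
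\end{enumerate}
\end{Lemma}
The proof is in Appendix~\ref{app:ex}.

\subsection{When Can Contamination Imitate a Change of Scale?}
This subsection is for orientation only. Shrinking the scale by $e^{-s}$ multiplies $\phi$ by about $1+s\psi$, where $\psi=-D/\phi$. Convolving with $\nu$ multiplies it by $1-(1-\wh\nu)$. The limits of positive multiples of $1-\wh\nu$ are exactly the L\'evy exponents. So the two effects can cancel to first order only when $\psi$ is a L\'evy exponent, that is, when $F$ is self-decomposable. Otherwise the data determine the scale as if contamination could not interfere.

If $F$ is self-decomposable, a clean sample is also a sample from $\rho_s*F_{e^{-s}}$. The question becomes whether $\rho_s$ can be mistaken for a law with a majority atom away from zero. A Gaussian $\rho_s$ resists this, because finitely many of its moments exclude a majority atom. When there are jumps, $\rho_s$ is a concentrated bulk together with a thinly spread remainder. The remainder acts as contamination, and it can absorb a displacement of the bulk to arbitrarily high order.

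\section{Construction of Confidence Intervals When the Scale Is Known}\label{sec:known}
\subsection{A Procedure for All Noise Laws}
We define the procedure for a general $\cS$, since Section~\ref{sec:unknown} uses it unchanged. Put $\|g\|^2=\int|g(t)|^2\frac{dt}{\pi(1+t^2)}$. For $\lambda>0$ define
\[
d_\lambda(P,P')^2=\iint e^{-|x-y|/\lambda}(P-P')(dx)\,(P-P')(dy)
=\big\|\wh P(\cdot/\lambda)-\wh{P'}(\cdot/\lambda)\big\|^2 .
\]
Let $P_n$ be the empirical measure and $\tau=\sqrt{2/(n\delta)}$. Call a triple $(\mu,\lambda,\nu')$ \emph{accepted} if
\begin{equation}\label{eq:CI}
\lambda\in\cS,\qquad \nu'\in\cM(\mu,\emax),\qquad d_\lambda(P_n,\nu'*F_\lambda)<\tau .
\end{equation}
Let $\CI$ be the closed convex hull of all $\mu$ that occur in an accepted triple. The last condition in \eqref{eq:CI} is open in the data, so the endpoints of $\CI$ are measurable.

For $P=\nu*F_\sigma$ we have $\mathbb E\,d_\sigma(P_n,P)^2\le1/n$. By Markov's inequality, the true triple is accepted with probability at least $1-\delta/2$. This proves coverage for every $n$ and every $F$.

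\begin{Theorem}\label{thm:ubk}
Let $F$ be regular and $\cS=\{1\}$. For large $n$ and every $\eps\in[0,\emax]$, the interval $\CI$ has length $C(n^{-1/4}+\eps^{1/2})$ at level $\eps$. If $F$ is supersmooth of order $\alpha$, it has length $C\big(n^{-1/4}+\eps^{1/2}\log^{-1/\alpha}(e+n\eps^2)\big)$.
\end{Theorem}

\subsection{Length Guarantees from a Deterministic Inequality}
By equivariance, we assume $\theta=0$ and $\sigma=1$ in all proofs of upper bounds. The next lemma, proved in Appendix~\ref{app:ub}, removes the randomness.

\begin{Lemma}\label{lem:loc}
Let $F$ be regular. There is a constant $R$ such that the following holds for large $n$ and every $\nu\in\cM(0,\emax)$. With probability at least $1-\delta$, every accepted triple satisfies
\[
\lambda\in[1/R,R],\qquad |\mu|\le R,\qquad \|\wh\nu\phi-\wh{\nu'}\phi(\lambda\,\cdot)\|\le R\tau .
\]
\end{Lemma}

For $\nu\in\cM(0,\eps)$ and $\nu'\in\cM(\mu,\emax)$, the atoms give
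\begin{equation}\label{eq:atoms}
|\wh\nu-1|\le2\eps,\qquad
\Re\,\wh{\nu'}(t)\le1-2(1-\emax)\sin^2(\mu t/2),\qquad
1-2\emax\le|\wh{\nu'}|\le1 .
\end{equation}
Integrating the middle bound over a small fixed interval of frequencies shows that
\begin{equation}\label{eq:quad}
\|(1-\wh{\nu'})\phi\|\ge c\mu^2\qquad\text{for }|\mu|\le R .
\end{equation}
When $\lambda=1$, Lemma~\ref{lem:loc} bounds the left side by $R\tau+2\eps$. Hence $\mu^2\lesssim n^{-1/2}+\eps$, which is the first claim of Theorem~\ref{thm:ubk}. The logarithmic improvement comes from higher frequencies and is proved in Appendix~\ref{app:ub}.

\section{Construction of Confidence Intervals When the Scale Is Unknown}\label{sec:unknown}
\begin{Theorem}\label{thm:ubu}
Let $F$ be regular and $\cS=(0,\infty)$. For large $n$ and every $\eps\in[0,\emax]$, the interval $\CI$ has the following length at level $\eps$:
\begin{enumerate}
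\item $C(n^{-1/4}+\eps^{1/2})$, if $F$ is not self-decomposable;
\item $C(\log n)^{-1/\alpha}$, if $F$ is stable-like of index $\alpha$.
\end{enumerate}
\end{Theorem}

The second part is proved in Appendix~\ref{app:ub}. The first rests on the following rigidity property.

\begin{Proposition}\label{prop:rigid}
Let $F$ be regular and not self-decomposable, and let $R>1$. There is $c>0$ such that
\[
\|\phi-\wh{\nu'}\phi(\lambda\,\cdot)\|\ge c\,|\log\lambda|
\]
for all $\lambda\in[1/R,R]$ and all probability measures $\nu'$ with an atom of mass at least $1-\emax$.
\end{Proposition}

\begin{proof}
Suppose not. Then there are $\nu_j$ and $\lambda_j\ne1$ such that, with $s_j=|\log\lambda_j|$,
\begin{equation}\label{eq:contra}
s_j^{-1}\big(\phi-\wh\nu_j\,\phi(\lambda_j\,\cdot)\big)\to0
\end{equation}
in norm. After passing to a subsequence, the convergence holds almost everywhere, $\lambda_j\to\lambda$, and $\lambda_j-1$ has a constant sign $\iota\in\{\pm1\}$.

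\emph{Step 1: $\lambda=1$.} Take moduli in \eqref{eq:contra} and use the last bound in \eqref{eq:atoms}. By continuity,
\[
(1-2\emax)|\phi(\lambda t)|\le|\phi(t)|\le|\phi(\lambda t)|\qquad\text{for all }t.
\]
If $\lambda>1$, then $|\phi(t)|\le|\phi(\lambda^kt)|\to0$ for each $t\ne0$, which is impossible. If $\lambda<1$, choose $t_0>0$ with $\phi(t_0)\neq0$. Then $|\phi(\lambda^{-k}t_0)|\ge(1-2\emax)^k|\phi(t_0)|$ for all $k$. This contradicts the superpolynomial decay of $\phi$.

\emph{Step 2: a limiting L\'evy exponent.} Put $\psi_j=(1-\wh\nu_j)/s_j$, so that $e^{-\psi_j}$ is a compound Poisson characteristic function. For almost every $t$, \eqref{eq:contra} gives
\[
\psi_j(t)\phi(\lambda_jt)=\frac{\phi(\lambda_jt)-\phi(t)}{s_j}+o(1)\longrightarrow\iota D(t).
\]
So $e^{-\psi_j}\to e^{-\iota D/\phi}$ almost everywhere near zero. The limit is continuous there and equals $1$ at zero. A law with characteristic function $\xi$ puts mass at most $u^{-1}\int_{-u}^u(1-\Re\,\xi)$ outside $[-2/u,2/u]$. By bounded convergence, the compound Poisson laws are therefore tight. A subsequence converges weakly to an infinitely divisible law, and the exponents converge pointwise to its exponent $\psi$ \cite[Section 7]{Sat99}. By continuity, $\psi\phi=\iota D$ everywhere.

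\emph{Step 3: contradiction.} On $(0,\infty)$, the function $\phi$ solves the linear equation $\phi'(t)=\iota\psi(t)\phi(t)/t$. It is positive near zero, so it never vanishes. Thus $\psi$ is real, and hence nonnegative. If $\iota=1$, then $\phi$ is nondecreasing on $(0,\infty)$, which is impossible. If $\iota=-1$, then
\[
\frac{\phi(t)}{\phi(e^{-s}t)}=\exp\Big(-\int_0^s\psi(e^{-v}t)\,dv\Big).
\]
By Riemann sums, the right side is a continuous limit of characteristic functions, so it is one itself. Therefore $F$ is self-decomposable, contrary to assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ubu}, part 1]
By Lemma~\ref{lem:loc} and \eqref{eq:atoms}, each accepted triple satisfies $\|\phi-\wh{\nu'}\phi(\lambda\,\cdot)\|\le R\tau+2\eps$. Proposition~\ref{prop:rigid} then gives $|\log\lambda|\lesssim\tau+\eps$. Since $\|\phi(\lambda\,\cdot)-\phi\|_\infty\le\|D\|_\infty|\log\lambda|$, we get $\|(1-\wh{\nu'})\phi\|\lesssim\tau+\eps$. Now apply \eqref{eq:quad}.
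\end{proof}

\section{Minimax Lower Bounds}\label{sec:lower}
We use the reduction to testing from \cite{LG26,WCG26}. Let $r_n$ denote $\rk$ or $\ru$, according to $\cS$.

\begin{Lemma}\label{lem:two}
Let $r>0$, $\rho\in\cM(0,\eps)$, $\nu\in\cM(r,\emax)$ and $\lambda\in\cS$. If $H^2(\rho*F,\nu*F_\lambda)\le1/(16n)$, then $r_n(\eps)\ge r$.
\end{Lemma}
\begin{proof}
The two $n$-fold products are within $1/4$ in total variation. Under the first, an interval with the coverage guarantee contains both $0$ and $r$ with probability at least $3/4-2\delta>\delta$.
\end{proof}

The next condition says that the Christoffel function of $\rho$, restricted to a window, is large at $r$. For $0\le r\le h$, we say that $\rho$ satisfies $\sC(r,m,h)$ if
\[
\Big(1-\frac{\emax}2\Big)\,p(r)^2\le\int_{[-h,h]}p^2\,d\rho\qquad\text{for all }p\in\mathcal P_m .
\]

\begin{Lemma}\label{lem:quad}
Let $B=4/\emax$. If a probability measure $\rho$ satisfies $\sC(r,m,h)$, then there is $\nu\in\cM(r,\emax)$ such that $\nu-\rho$ is supported in $[-Bh,Bh]$ and annihilates $\mathcal P_{2m+1}$.
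\end{Lemma}
\begin{proof}
Define $\mathcal L(q)=\int_{[-h,h]}q\,d\rho-(1-\emax)q(r)$. For $p\in\mathcal P_m$, the hypothesis gives
\[
\mathcal L(p^2)\ge\frac{\emax}{2}\int_{[-h,h]}p^2d\rho,\qquad
|\mathcal L(xp^2)|\le2h\int_{[-h,h]}p^2d\rho\le Bh\,\mathcal L(p^2).
\]
Assume first that $\langle p,q\rangle=\mathcal L(pq)$ is positive definite on $\mathcal P_m$. The operator $S$ defined by $\langle Sp,q\rangle=\mathcal L(xpq)$ is self-adjoint, with norm at most $Bh$. We have $S^j1=x^j$ for $j\le m$, so $\langle S^j1,1\rangle=\mathcal L(x^j)$ for $j\le2m+1$. Hence the spectral measure $\gamma$ of $S$ at the vector $1$ is supported in $[-Bh,Bh]$ and represents $\mathcal L$ on $\mathcal P_{2m+1}$. In the degenerate case, add a small multiple of Lebesgue measure on $[-h,h]$ to $\rho$ and take a weak limit of the resulting $\gamma$. Finally, set $\nu=(1-\emax)\delta_r+\gamma+\rho|_{[-h,h]^c}$.
\end{proof}

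\begin{Lemma}\label{lem:hell}
Let $F$ be regular and $\lambda\in[1/e,1]$. Suppose that $\nu-\rho$ has bounded support and annihilates $\mathcal P_{K-1}$. Suppose also that $\nu$ or $\rho$ has an atom of mass at least $1/2$ at $x_0$. Put
\[
w_j=\frac{e^j\sqrt{I_j}}{j!}\int|x-x_0|^j\,|\nu-\rho|(dx).
\]
Then, for every $J\ge K$,
\[
H^2(\nu*F_\lambda,\rho*F_\lambda)\le8\Big(\sum_{j=K}^{J-1}w_j\Big)^2+2w_J .
\]
\end{Lemma}
\begin{proof}
Let $p,q$ be the two densities, and let $f_\lambda$ be the density of $F_\lambda$. Its Fisher information of order $j$ is $\lambda^{-2j}I_j\le e^{2j}I_j$. Taylor expansion of $f_\lambda(\cdot-x)$ about $x=x_0$ gives $p-q=g_1+g_2$, where
\[
g_1=\sum_{j=K}^{J-1}\frac{(-1)^j}{j!}f_\lambda^{(j)}(\cdot-x_0)\int(x-x_0)^j(\nu-\rho)(dx),\qquad\|g_2\|_1\le w_J .
\]
Where $|g_2|\le|g_1|$, we have $(\sqrt p-\sqrt q)^2\le4g_1^2/(p+q)\le8g_1^2/f_\lambda(\cdot-x_0)$. Elsewhere, $(\sqrt p-\sqrt q)^2\le|p-q|\le2|g_2|$. Integrate and apply Minkowski's inequality.
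\end{proof}

Taking $K=2m+2$ and $J=2K$, we see that the pair from Lemma~\ref{lem:quad} satisfies
\begin{equation}\label{eq:hm}
H^2(\nu*F_\lambda,\rho*F_\lambda)\le C_m h^{4m+4}\qquad\text{for }h\le1,\ \lambda\in[1/e,1].
\end{equation}

\subsection{Known-Scale Lower Bounds}
\begin{Theorem}\label{thm:lbk}
Let $F$ be regular and $\eta>0$. For large $n$ and all $\eps\in[0,\emax]$, we have $\rk(\eps)\gtrsim n^{-1/4}+n^{-\eta}\eps^{1/2}$. If $F$ is supersmooth of order $\alpha\ge1$, then also $\rk(\eps)\gtrsim\eps^{1/2}\log^{-1/\alpha}(e+n\eps^2)$.
\end{Theorem}
\begin{proof}
The measure $\delta_0$ satisfies $\sC(r,0,r)$. So \eqref{eq:hm} and Lemma~\ref{lem:two} give $\rk(0)\gtrsim n^{-1/4}$.

For the other bounds, monotonicity lets us assume $0<\eps\le\emax/4$. Given $m\ge1$ and $h>0$, put $r=h\sqrt{\eps\emax}/(4m)$. Bernstein's inequality \cite{BE95} gives $|p(r)-p(0)|\le(2mr/h)\|p\|_h$ on $\mathcal P_m$. By the Hahn--Banach and Riesz theorems, there is a probability measure $Q$ on $[-h,h]$ with
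\[
|p(r)-p(0)|\le\frac{2mr}{h}\int|p|\,dQ\qquad(p\in\mathcal P_m).
\]
Let $\rho=(1-\eps)\delta_0+\eps Q$. By Cauchy--Schwarz,
\[
p(r)^2\le\Big(\frac1{1-\eps}+\frac{\emax}{4}\Big)\int p^2d\rho\le\frac{1}{1-\emax/2}\int p^2d\rho .
\]
Thus $\rho$ satisfies $\sC(r,m,h)$. Let $\nu$ be given by Lemma~\ref{lem:quad}. Taking $h=n^{-\eta}$ and a fixed $m>1/(4\eta)$ in \eqref{eq:hm} proves the bound $n^{-\eta}\eps^{1/2}$.

In the supersmooth case, take $m=\lceil\log(e+n\eps^2)\rceil+1$ and $h=m^{1-1/\alpha}/(e^3AB)$. The second moments of $\nu$ and $\rho$ agree and are at most $\eps h^2$. Hence $\int|x|^j|\nu-\rho|(dx)\le2\eps(Bh)^j$ for $j\ge2$. With $x_0=0$ and $j\ge m$, this gives
\[
w_j\le2\eps\big(e^2ABh\,j^{1/\alpha-1}\big)^j\le2\eps e^{-j}.
\]
Letting $J\to\infty$ in Lemma~\ref{lem:hell} yields $H^2\le2\eps^2e^{-4m}\le1/(16n)$. Finally, $r\asymp\eps^{1/2}m^{-1/\alpha}$.
\end{proof}

\subsection{Unknown-Scale Lower Bounds}
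\begin{Theorem}\label{thm:lbu}
Let $F$ be regular and self-decomposable.
\begin{enumerate}
\item For large $n$, we have $\ru(0)\gtrsim n^{-1/8}$.
\item If $\Lambda$ has a nonzero absolutely continuous part, then $\limsup_n n^\eta\ru(0)=\infty$ for every $\eta>0$. If in addition $a>0$, then $\ru(0)\ge n^{-C/\log\log n}$ for large $n$.
\item If $F$ is stable-like of index $\alpha$, then $\ru(0)\gtrsim(\log n)^{-1/\alpha}$ for large $n$.
\end{enumerate}
\end{Theorem}

Each part compares the clean law $F=\rho_s*F_{e^{-s}}$ with a law $\nu*F_{e^{-s}}$, where $\nu\in\cM(r,\emax)$. We prepare the common tools here and complete the proofs in Appendix~\ref{app:lb}. By Lemmas~\ref{lem:two} and~\ref{lem:quad} and \eqref{eq:hm},
\begin{equation}\label{eq:recipe}
s\le1,\quad h\le1,\quad\rho_s\text{ satisfies }\sC(r,m,h),\quad 16C_mh^{4m+4}\le1/n
\quad\Longrightarrow\quad\ru(0)\ge r .
\end{equation}

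To verify $\sC(r,m,h)$, we split the jumps at a size $x$. Define
\[
V(x)=a+\int_{|y|\le x}y^2\Lambda(dy),\qquad
W(x)=\frac{V(x)}{x^2}+\Lambda(|y|>x)=\frac a{x^2}+\int\Big(\frac{y^2}{x^2}\wedge1\Big)\Lambda(dy).
\]
The function $W$ is continuous and nonincreasing, while $x^2W(x)$ is nondecreasing. From $1-\cos z\le2(z^2\wedge1)$ and $1-\sin(z)/z\ge(z^2\wedge1)/7$, we get for $t>0$
\begin{equation}\label{eq:W}
\psi(t)\le2W(1/t),\qquad-\log\phi(t)\ge\frac1t\int_0^t\psi(u)\,du\ge\frac{W(1/t)}7 .
\end{equation}
In particular $W(0+)=\infty$. Otherwise $\psi$ would be bounded and $\phi$ would decay only polynomially.

Let $c_0=\emax/16$ and $0<s\le\min\{1,c_0/W(x)\}$. By \eqref{eq:rho},
\[
\rho_s=\beta^x*e^{-M(\mathbb R)}\sum_{i\ge0}\frac{M^{*i}}{i!},\qquad
M(E)=\int_0^s\Lambda\big(e^vE\cap\{|y|>x\}\big)\,dv .
\]
Here $M(\mathbb R)\le c_0$, and $\beta^x$ collects the Gaussian part and the small jumps. The law $\beta^x$ is symmetric, and its variance lies in $[e^{-2}sV(x),sV(x)]$. Its fourth cumulant is at most $x^2$ times its variance. Since $sV(x)\le c_0x^2$, Chebyshev's inequality gives $\beta^x([-x,x])\ge1-c_0$. Let $\beta$ be $\beta^x$ conditioned on $[-x,x]$. Then
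\begin{equation}\label{eq:split}
\rho_s\ge(1-2c_0)\sum_{i\ge0}\frac{\beta*M^{*i}}{i!},\qquad\int y^2\,\beta(dy)\le sV(x)\le x^2 .
\end{equation}

\begin{Lemma}\label{lem:anchor}
In this setting, let $x\le h$, $0\le r\le h$ and $m\ge1$. Suppose that $\int_{[-h,h]}p^2d\rho_s\ge\kappa\|p\|_h^2$ for all $p\in\mathcal P_m$, and that
\begin{equation}\label{eq:anchor}
\frac{m^4sV(x)}{h^2}+\frac{m^2r}{h}\le c_0\sqrt\kappa .
\end{equation}
Then $\rho_s$ satisfies $\sC(r,m,h)$.
\end{Lemma}
\begin{proof}
Put $N^2=\int_{[-h,h]}p^2d\rho_s$. Markov's polynomial inequality \cite{BE95} gives $\|p'\|_h\le m^2\|p\|_h/h$ and $\|p''\|_h\le m^4\|p\|_h/h^2$. Since $\beta$ has mean zero, comparing both terms with $p(0)$ gives
\[
\Big|p(r)-\int p\,d\beta\Big|\le\Big(\frac{m^2r}{h}+\frac{m^4sV(x)}{h^2}\Big)\|p\|_h\le c_0N .
\]
By \eqref{eq:split}, $|\int p\,d\beta|\le(1-2c_0)^{-1/2}N\le(1+2c_0)N$. Therefore $p(r)^2\le(1+3c_0)^2N^2\le N^2/(1-\emax/2)$.
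\end{proof}

\section{Discussions}\label{sec:disc}
\subsection{Instability of the Gaussian Rate}
Let $Z$, $U$ and $Y$ be independent standard Gaussian, symmetric uniform and Laplace variables. Fix any $b>0$, however small, and let $\emax\le1/3$. With unknown scale and clean data, the noise $Z$ has optimal length of order $n^{-1/8}$ \cite{WCG26}. The noise $Z+bU$ has optimal length of order $n^{-1/4}$, by Lemma~\ref{lem:ex} and Theorem~\ref{thm:main}. The noise $Z+bY$ has optimal length at least $n^{-C/\log\log n}$, by Theorem~\ref{thm:lbu}. The constants depend on $b$. An analyst who relies on a polynomial rate is therefore relying on the exact shape of the noise, and not only on its being approximately Gaussian.

\subsection{Inference on the Scale}
When $F$ is regular and not self-decomposable, the proof of Theorem~\ref{thm:ubu} also controls the scale. The accepted values of $\lambda$ form a confidence set for $\sigma$ of relative width $O(n^{-1/2}+\eps)$. On clean data this is the parametric rate, although coverage holds up to contamination $\emax$.

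\subsection{What Remains Open}
For self-decomposable noise with a nonzero singular $\Lambda$, we prove only the bound $n^{-1/8}$, and we do not know the exact rate. In the generality of Theorem~\ref{thm:lbu}, part 2, polynomial rates are excluded along a subsequence of sample sizes. For noise that is not self-decomposable, we do not identify the subpolynomial factor multiplying $\eps^{1/2}$ when the scale is unknown. We do not treat asymmetric or finitely smooth noise. Finally, \eqref{eq:CI} is a convex quadratic feasibility problem in $\nu'$ for each $(\mu,\lambda)$, but we make no claim about its running time.

\appendix
\section{Deferred Proofs of Performance Guarantees}\label{app:ub}
Put $c_*=1-2\emax$. Define $b_1\in(0,\pi)$ by $\sin^2(b_1/2)=1/(2(1-\emax))$, and let
\[
\mathcal T_\mu=\big\{t>0:\ |\mu|t\in[b_1,2\pi-b_1]+2\pi\mathbb Z\big\}.
\]
By \eqref{eq:atoms}, $\Re\,\wh\nu\ge c_*$ everywhere and $\Re\,\wh{\nu'}\le0$ on $\mathcal T_\mu$. Therefore
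\begin{equation}\label{eq:phase}
|\wh\nu(t)\phi(t)-\wh{\nu'}(t)\phi(\lambda t)|\ge c_*\phi(t)
\qquad\text{if }t\in\mathcal T_\mu\text{ and }\phi(t),\phi(\lambda t)\ge0 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:loc}}
Let $P=\nu*F$. We use Markov's inequality and the Dvoretzky--Kiefer--Wolfowitz inequality. With probability at least $1-\delta$, we have $d_1(P_n,P)<\tau$, and the Kolmogorov distance between $P_n$ and $P$ is at most $Cn^{-1/2}$. We work on this event.

The function $y\mapsto e^{-|x-y|/\lambda}$ has total variation $2$. Integration by parts thus gives $d_\lambda(P_n,P)^2\le4Cn^{-1/2}$ for all $\lambda$ simultaneously. So an accepted triple, with $P'=\nu'*F_\lambda$, satisfies $d_\lambda(P,P')\lesssim n^{-1/4}$. On the other hand, $|\wh\nu|$ and $|\wh{\nu'}|$ lie in $[c_*,1]$, so
\[
d_\lambda(P,P')\ge\max\Big\{\big\|(c_*|\phi|-|\phi(\cdot/\lambda)|)_+\big\|,\ \big\|(c_*|\phi(\cdot/\lambda)|-|\phi|)_+\big\|\Big\}.
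\]
The first norm tends to $c_*\|\phi\|>0$ as $\lambda\to0$. The second tends to $\|(c_*-|\phi|)_+\|>0$ as $\lambda\to\infty$. Hence $\lambda\in[1/R_0,R_0]$ for a constant $R_0\ge1$, once $n$ is large.

In this range of $\lambda$, the weights $\lambda/(1+\lambda^2t^2)$ and $1/(1+t^2)$ differ by a factor of at most $R_0$. Therefore
\[
d_1(P,P')\le d_1(P,P_n)+\sqrt{R_0}\,d_\lambda(P_n,P')\le(1+\sqrt{R_0})\tau .
\]
Finally, choose $t_0>0$ with $\phi\ge1/2$ on $[0,R_0t_0]$. If $|\mu|\ge2\pi/t_0$, then $\mathcal T_\mu\cap[0,t_0]$ has measure at least $t_0(\pi-b_1)/(2\pi)$. By \eqref{eq:phase} this forces $d_1(P,P')\ge c$, which is false for large $n$.\qed

\subsection{Proof of Theorem~\ref{thm:ubk}, Supersmooth Case}
If $n\eps^2$ is bounded by a constant, the first claim of the theorem suffices. So assume that $n\eps^2$ exceeds a large constant. Define $b\in(0,b_1]$ by
\[
\sin^2(b/2)=\frac{\eps}{2\emax(1-\emax)},
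\]
so that $b\lesssim\eps^{1/2}$. Let $\mu\ne0$ be accepted. For $|\mu|t\in[b,2\pi-b]$, \eqref{eq:atoms} gives
\[
\Re(\wh\nu-\wh{\nu'})(t)\ge\eps/\emax-2\eps\ge c\eps .
\]
These frequencies include $[T,T+l]$, where $T=b/|\mu|$ and $l=2(\pi-b_1)/R$. By Lemma~\ref{lem:loc} and supersmoothness,
\[
R^2\tau^2\ge\frac{c\eps^2e^{-A_l(1+T^\alpha)}}{1+(T+l)^2}\ge c\eps^2e^{-C(1+T^\alpha)} .
\]
Hence $T\gtrsim\log^{1/\alpha}(n\eps^2)$, and $|\mu|=b/T$ obeys the claimed bound.\qed

\subsection{Proof of Theorem~\ref{thm:ubu}, Part 2}
By Lemma~\ref{lem:ex}, $\phi(t)\ge e^{-C(1+|t|^\alpha)}$ for all $t$. Let $\mu\ne0$ be accepted, so that $|\mu|\le R$. Integrate the square of \eqref{eq:phase} over $[b_1/|\mu|,(2\pi-b_1)/|\mu|]$. This interval has mass at least $c|\mu|$ under the weight defining $\|\cdot\|$. Thus
\[
R^2\tau^2\ge c|\mu|\exp(-C|\mu|^{-\alpha})\ge c\exp(-C'|\mu|^{-\alpha}),
\]
and so $|\mu|\lesssim(\log n)^{-1/\alpha}$.\qed

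\section{Deferred Proofs of Lower Bounds}\label{app:lb}
\subsection{Proof of Theorem~\ref{thm:lbu}, Part 1}
Let $m=18$ and $x=c_1n^{-1/8}$. A large constant $L\ge8$ is fixed in Case II. The small constant $c_1$ is fixed afterwards, in Case III. Throughout, $n$ is large.

\paragraph{Case I: $W(x)<x^{-1/4}$.} Then $\Lambda\ne0$, since otherwise $W(x)=a/x^2$ with $a>0$. Take $s=c_0x^{1/4}$, and fix $0<y_1<y_2$ with $\Lambda([y_1,y_2])>0$. This interval is covered by $O(1/s)$ intervals $[y,e^{s/2}y]$ with $y\in[y_1,y_2]$. One of them has $\Lambda$-mass at least $cs$.

For each $z$ in that interval, consider the image of Lebesgue measure on $[0,s]$ under $v\mapsto e^{-v}z$. It has density at least $1/y_2$ on $[e^{-s/2}y,y]$. So $M$ has density at least $cs$ on $[e^{-s/2}y,y]$ and on its mirror image. These intervals have length at least $y_1s/4$.

With $h=y_1s/16$, it follows that $M*M$ has density at least $cs^3$ on $[-2h,2h]$. Since $x\le h$, \eqref{eq:split} shows that $\rho_s$ has density at least $cs^3$ on $[-h,h]$. By equivalence of norms on $\mathcal P_m$, we may take $\kappa=cs^4$ in Lemma~\ref{lem:anchor}.

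For $r=x$, the left side of \eqref{eq:anchor} is $O(x^{3/4})$, while the right side is of order $x^{1/2}$. Also $h^{4m+4}=O(x^{19})=o(1/n)$. By \eqref{eq:recipe}, $\ru(0)\ge x$.

\medskip
In the remaining cases $W(x)\ge x^{-1/4}$. We take $s=c_0/W(x)$, which tends to zero.

\paragraph{Case II: $\Lambda(|y|>Lx)>W(x)/2$.} We have $\Lambda(|y|>x^{1/9})\le W(1)x^{-2/9}\le W(x)/4$. By symmetry, $\Lambda((Lx,x^{1/9}])\ge W(x)/8$.

Put $k=m+1$ and $q=1+1/(8k)$. Cover $(Lx,x^{1/9}]$ by the shells $(y,qy]$ with $y=Lxq^j\le x^{1/9}$ and $j\ge0$. The weights $(Lx/y)^{1/k}=q^{-j/k}$ are summable. Hence some shell satisfies
\[
\Lambda((y,qy])\ge c(Lx/y)^{1/k}W(x).
\]
The constants in this case do not depend on $L$.

Since $s\le1/(8k)$, the measure $M$ gives mass at least $c(Lx/y)^{1/k}$ to $[y-y/(8k),y+y/(8k)]$. We have $x\le y/8$ and $Lx/y\le1$. So the $i$th term of \eqref{eq:split} gives
\[
\rho_s([iy-y/4,\,iy+y/4])\ge c\,Lx/y,\qquad i=1,\dots,k .
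\]
These $k$ intervals are separated by $y/2$ and lie in $[-h,h]$, where $h=(k+1)y$. Given $p\in\mathcal P_m$, apply Lagrange interpolation at a minimizer of $|p|$ in each interval. This shows that we may take $\kappa=cLx/y$.

For $r=x$, the left side of \eqref{eq:anchor} is at most $Cx/y\le C\sqrt{x/y}$. Thus \eqref{eq:anchor} holds once $L$ is a large enough constant. Also $h^{4m+4}=O(x^{76/9})=o(1/n)$. By \eqref{eq:recipe}, $\ru(0)\ge x$.

\paragraph{Case III: $\Lambda(|y|>Lx)\le W(x)/2$.} Since $W(x)\le V(Lx)/x^2+\Lambda(|y|>Lx)$, we have $sV(Lx)\ge c_0x^2/2$. We now split the jumps at $Lx$, which is allowed because $s\le c_0/W(Lx)$.

The law $\beta^{Lx}$ has variance $v\in[c_0x^2/(2e^2),c_0L^2x^2]$. Its fourth moment is at most $3v^2+L^2x^2v\le4L^2x^2v$. With $h=3Lx$, the interval $[-h,h]$ therefore carries at least $1-c_0$ of its mass and at least half of its second moment. Moreover $\rho_s\ge e^{-c_0}\beta^{Lx}$. By symmetry, for $p(y)=p_0+p_1y$,
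\[
\int_{[-h,h]}p^2d\rho_s\ge(1-2c_0)p_0^2+c_2x^2p_1^2,\qquad c_2=\frac{c_0}{8e^2}.
\]
For $r=\sqrt{c_0c_2}\,x$, Cauchy--Schwarz gives
\[
p(r)^2\le\Big(\frac1{1-2c_0}+c_0\Big)\int_{[-h,h]}p^2d\rho_s .
\]
So $\rho_s$ satisfies $\sC(r,1,h)$. Since $h^8=(3Lc_1)^8/n$, we can apply \eqref{eq:recipe} with degree one when $c_1$ is small. Hence $\ru(0)\gtrsim x$.\qed

\subsection{Proof of Theorem~\ref{thm:lbu}, Part 2}
By assumption, there is a symmetric set $E$ of Lebesgue measure $|E|>0$ on which $\Lambda$ dominates a constant multiple of Lebesgue measure. We may take $E$ bounded and bounded away from zero. For small $x$, put $s=c_0/W(x)$, which tends to zero with $x$. Then $M$ has density at least
\begin{equation}\label{eq:Mdens}
c\int_0^s\mathbf 1_{e^{-v}E}\,dv .
\end{equation}

\paragraph{Case I: $W(x)\le x^{-3/2}$ along a sequence $x\to0$.} Translations and dilations act continuously on $L^1$. Hence $|e^{-v}E\cap(z-e^{-v'}E)|\ge|E|/2$ for all small $v$, $v'$ and $|z|$. By \eqref{eq:Mdens} and the term $i=2$ in \eqref{eq:split}, $\rho_s$ has density at least $cs^2$ on a fixed neighborhood of zero.

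Fix any $m\ge1$, and take $h=x^{1/6}$ and $r=sx^{1/3}$ along the sequence. We may take $\kappa=c_ms^2h$, where $c_m>0$ depends on $m$. Since $V(x)\le x^2W(x)\le x^{1/2}$, the left side of \eqref{eq:anchor} is at most $2m^4sx^{1/6}$. The right side is of order $sx^{1/12}$, so \eqref{eq:anchor} holds for small $x$.

For $n=\lceil x^{-m/2}\rceil$ we have $nh^{4m+4}\to0$. By \eqref{eq:recipe},
\[
\ru(0)\ge r\ge c_0x^{11/6}\ge x^2\ge n^{-4/m}
\]
for infinitely many $n$. Since $m$ is arbitrary, the claim follows.

\paragraph{Case II: $W(x)>x^{-3/2}$ for all small $x$.} This case includes $a>0$. By \eqref{eq:W} and Lemma~\ref{lem:ex}, $\sqrt{I_k}\le(Ak^{2/3})^k$. Fix $h$ with $E\subset[-h+1,h-1]$.

Remez's inequality \cite{BE95} states that $\|p\|_h\le(8h/|E'|)^m\sup_{E'}|p|$ for $p\in\mathcal P_m$ and measurable $E'\subset[-h,h]$. Apply it to the part of $E'$ on which $|p|$ is at most its median. This gives
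\[
\int_{E'}p^2\ge\frac{|E'|}{2}\Big(\frac{|E'|}{16h}\Big)^{2m}\|p\|_h^2 .
\]
Use this for $E'=z+e^{-v}E$, with $|z|\le x$ and $0\le v\le s$. By \eqref{eq:Mdens} and the term $i=1$ in \eqref{eq:split}, we may take $\kappa=sG^{-m}$. Here $G>1$ is a constant that does not depend on $m\ge1$.

Let $m=\lceil2\log n/\log\log n\rceil$. By continuity of $W$, we can choose $x$ so that $s=(2G)^{-m}$. Put $r=s$. The left side of \eqref{eq:anchor} is at most $Cm^4s$, and the right side equals $c_0s2^{m/2}$. Thus $\rho_s$ satisfies $\sC(r,m,h)$ for large $n$.

Take $\nu$ from Lemma~\ref{lem:quad}, and apply Lemma~\ref{lem:hell} with $J=K=2m+2$ and $x_0=r$:
\[
H^2(\nu*F_{e^{-s}},F)\le2w_K\le(CK^{-1/3})^K=n^{-4/3+o(1)} .
\]
Lemma~\ref{lem:two} gives $\ru(0)\ge(2G)^{-m}\ge n^{-C/\log\log n}$ for all large $n$.\qed

\subsection{Proof of Theorem~\ref{thm:lbu}, Part 3}
Let $T=C_1(\log n)^{1/\alpha}$ with $C_1$ large, and let $\zeta\in(0,1)$ be a small constant. Set
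\[
x=\zeta/T,\qquad r=\zeta^2/T,\qquad s=c_0/W(x)\asymp x^\alpha .
\]
The constants $c$ and $C$ below do not depend on $\zeta$ or $C_1$.

\paragraph{Step 1: the spread part of $\rho_s$.} The density of $M$ is at least $cx^\alpha|y|^{-1-\alpha}e^{-C|y|}$ for $|y|>x$. So $\beta*M$ obeys a bound of the same form for $|y|>2x$.

Restricting the convolution integral to $[5x,6x]$ shows that $M*M$ has density at least $c/x$ on $[-3x,3x]$. So $\beta*M*M$ has density at least $c/x$ on $[-2x,2x]$. By \eqref{eq:split}, and since $x\le1/T$,
\begin{equation}\label{eq:g}
\rho_s\ge(1-2c_0)\beta+g(y)\,dy,\qquad
g(y)=c\,\zeta^\alpha\,T(1+T|y|)^{-1-\alpha}e^{-C|y|}.
\end{equation}

\paragraph{Step 2: replacing the bulk by an atom.} Choose a real even function $\chi$ whose Fourier transform is a compactly supported Gevrey function of order $3/2$, equal to $1$ on $[-1,1]$. Then $\chi$, $\chi'$ and $\chi''$ are bounded by $Ce^{-c|y|^{2/3}}$. Put $\chi_T(y)=T\chi(Ty)$ and $u=(\delta_r-\beta)*\chi_T$.

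The law $\beta$ is symmetric and supported in $[-\zeta/T,\zeta/T]$, and $r=\zeta^2/T$. Taylor's theorem therefore gives
\[
|u(y)|\le C\zeta^2Te^{-c|Ty|^{2/3}} .
\]
For $|y|\le c_3T^2$, with $c_3$ small, the factor $e^{-C|y|}$ in \eqref{eq:g} is at least $e^{-(c/2)|Ty|^{2/3}}$. On this range $|u|/g\le C\zeta^{2-\alpha}$. Since $\alpha<2$, we can fix $\zeta$ so that this ratio is at most $1$.

Let $u_0=u\mathbf 1_{|y|\le c_3T^2}$. Then $\|u-u_0\|_1\le Ce^{-cT^2}=o(1/n)$, again because $\alpha<2$. By \eqref{eq:g},
\[
\widetilde\nu:=\rho_s+(1-2c_0)\big(\delta_r-\beta-u_0(y)\,dy\big)\ \ge\ (1-2c_0)\delta_r .
\]
Since $\int u=0$, the total mass of $\widetilde\nu$ is $1+o(1/n)$. Its normalization $\nu$ belongs to $\cM(r,\emax)$ for large $n$.

\paragraph{Step 3: the difference is not detectable.} Let $\Delta=\delta_r-\beta-u(y)\,dy$. Up to an error $o(1/n)$ in total variation, $\nu-\rho_s$ equals $(1-2c_0)\Delta$. The measure $\Delta$ has total variation at most $C$, and $\wh\Delta=0$ on $[-T,T]$.

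We use Bohr's inequality: if $\varphi,\varphi'\in L^1$ and $\wh\varphi=0$ on $[-T,T]$, then $\|\varphi\|_1\le(C/T)\|\varphi'\|_1$. To see this, take an even Schwartz function $\chi_0$ with integral one and spectrum in $[-1,1]$. Then $\omega=(\operatorname{sgn}-\operatorname{sgn}*\chi_0)/2$ is integrable, and $\varphi=\varphi'*\omega(T\,\cdot)$.

Apply the inequality $k=\lceil2\log n\rceil$ times, starting from $\varphi=f_{e^{-s}}*\Delta$. By Lemma~\ref{lem:ex},
\[
\|f_{e^{-s}}*\Delta\|_1\le C\Big(\frac{CeAk^{1/\alpha}}{T}\Big)^k\le Cn^{-2},
\]
provided that $C_1$ is large enough. Since $H^2$ is at most the $L^1$ distance, $H^2(\nu*F_{e^{-s}},F)=o(1/n)$. Lemma~\ref{lem:two} gives $\ru(0)\ge\zeta^2/T$.\qed

\section{Supplementary Proofs}\label{app:ex}
\begin{proof}[Proof of Lemma~\ref{lem:ex}]
\emph{Part 1.} The decay of $\phi$ makes $f$ smooth. For each $k$, the function $\phi^{1/(3k)}$ is a symmetric self-decomposable characteristic function. Self-decomposable laws are unimodal \cite[Theorem 53.1]{Sat99}. So the corresponding density has total variation
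\[
\frac1\pi\int\phi^{1/(3k)}\le Ck^{1/\alpha}.
\]
By \cite[Proposition 4.1]{BCG14}, a convolution of three densities, each of total variation at most $b$, has Fisher information at most $3b^2/2$. Thus the density $g$ with characteristic function $\phi^{1/k}$ satisfies $\int g'^2/g\le Ck^{2/\alpha}$.

Now $f=g^{*k}$ and $f^{(k)}=(g')^{*k}$. Cauchy--Schwarz gives $(f^{(k)})^2\le f\cdot(g'^2/g)^{*k}$, so $I_k\le(Ck^{2/\alpha})^k$. Finally, $\int|xf'|=1$ because $f$ is even and unimodal.

\emph{Part 2.} The bounds on $\ell$ give $W(x)\asymp x^{-\alpha}$ for $x\le1$. By \eqref{eq:W} and Lemma~\ref{lem:bdlp}, $-\log\phi(t)\asymp t^\alpha$ for $t\ge1$. The rest follows from part 1.

\emph{Part 3.} For stable laws, $\psi(t)$ is a multiple of $|t|^\alpha$, so $\ell(y)$ is a multiple of $|y|^{-1-\alpha}$. For the other examples we use the identity
\[
\frac{2t^2}{t^2+u^2}=\int(1-\cos ty)\,ue^{-u|y|}\,dy .
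\]
The logistic law has $\phi(t)=\prod_{j\ge1}(1+t^2/j^2)^{-1}$. Hence $\ell(y)=\sum_jje^{-j|y|}=1/(4\sinh^2(y/2))$, which lies between $y^{-2}e^{-|y|}$ and $y^{-2}$.

The Student law with $2\gamma$ degrees of freedom has $\phi(t)\propto t^\gamma K_\gamma(t)$ for $t>0$, after rescaling. The Bessel representation of \cite{Gro76,Ism77} reads
\[
\psi(t)=\frac{tK_{\gamma-1}(t)}{K_\gamma(t)}=\int_0^\infty\frac{2t^2}{t^2+u^2}\,\mathcal U(u)\,du,\qquad
\mathcal U(u)=\frac{2}{\pi^2u\,(J_\gamma^2(u)+Y_\gamma^2(u))}.
\]
The function $\mathcal U$ is positive, continuous and integrable near zero, and it tends to $1/\pi$ at infinity. So $\ell(y)=\int_0^\infty ue^{-u|y|}\mathcal U(u)\,du$ satisfies $cy^{-2}e^{-|y|}\le\ell(y)\le C(1+y^{-2})$.

\emph{Part 4.} Self-decomposable laws are infinitely divisible. An infinitely divisible law with a nonzero L\'evy measure does not have sub-Gaussian tails \cite[Theorem 26.1]{Sat99}.
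\end{proof}

\end{document}
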